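\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}

\title{Optimal growth conditions for admissible estimation of a multivariate normal mean vector when the scale is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider generalized Bayes estimation of a normal mean vector with unknown variance, under scaled quadratic loss. Every proper conditional prior on the mean, combined with the invariant prior on the precision, is shown to give an admissible estimator. More generally, we find the optimal condition on the growth of the prior mass that guarantees admissibility in each of three classes: arbitrary priors, scale invariant priors, and spherically symmetric scale invariant priors. No density, smoothness or moment assumption is made. We also determine which power priors on the precision can replace the invariant one.
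\end{abstract}

\noindent\textbf{MSC2020:} Primary 62C15; secondary 62C20.\\
\textbf{Keywords:} admissibility, Bayes estimators, minimaxity, nuisance parameter.

\section{Introduction}

Suppose that we observe independent
\begin{equation}\label{model}
X\sim N_p(\theta,\eta^{-1}I_p),\qquad S\sim\eta^{-1}\chi^2_n,\qquad p,n\ge1,
\end{equation}
with $\theta$ and $\eta$ unknown, and estimate $\theta$ under the loss $\eta\|d-\theta\|^2$. \citet{MS21} studied the hierarchical priors
\begin{equation}\label{beta}
\theta\mid\eta,\lambda\sim N_p\Bigl(0,\frac{1-\lambda}{\eta\lambda}I_p\Bigr),\qquad
\lambda\sim\lambda^a(1-\lambda)^b\ \text{ on }(0,1),\qquad \eta\sim1/\eta .
\end{equation}
The main theorem of their preprint gives admissibility for $-1<a<n/2$ and $b>-1/2$, a range later widened to $b>-1$. \citet{MS23} added two cases with an improper conditional prior: $\max(-p/2-1,-2)<a\le-1$ with $b>-1$, and $a=-2$ with $b\ge0$, $p\ge3$. For inadmissibility when $a<-2$ see \citet{MS17}, and for a survey see \citet{MKS23}. These admissibility proofs depend on the form of \eqref{beta}. For more general spherically symmetric priors, \citet{MS20} proved admissibility among equivariant estimators. They left undecided the priors in which $1/\eta$ is replaced by another power.

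We show that no structure is needed. \emph{Every} proper conditional prior on $\theta\mid\eta$, combined with $\eta\sim1/\eta$, gives an estimator that is admissible among all estimators. (A comment in the arXiv source file of \citet{MS21} suggests this as a conjecture.) Propriety can in turn be weakened, and our main result, Theorem \ref{thm.main}, says exactly how far. For example, write $\mu=\eta^{1/2}\theta$. Each of the following bounds, as $\rho\to\infty$, implies admissibility.
\begin{center}
\begin{tabular}{lll}
Prior & Mass of the set & Bound\\\hline
arbitrary & $1/\rho\le\eta\le\rho$ & $O\{(\log\rho)^2\log\log\rho\}$\\
$\Pi(\rd\mu)\,\rd\eta/\eta$, $\Pi$ arbitrary & $\|\mu\|\le\rho$, under $\Pi$ & $O\{(\log\rho)^2\log\log\rho\}$\\
$\Pi(\rd\mu)\,\rd\eta/\eta$, $\Pi$ spherically symmetric & $\|\mu\|\le\rho$, under $\Pi$ & $O(\rho^2\log\log\rho)$
\end{tabular}
\end{center}
Each line becomes false if $\log\log\rho$ is replaced by $(\log\log\rho)^{1+\epsilon}$; for the second line this requires $p\ge2$. Theorem \ref{thm.power} treats the priors $\eta\sim\eta^{c-1}$. Such a prior gives admissibility for every proper conditional prior if and only if $(p+n)/(p+n+2c)$ is a positive integer.

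The admissibility proof uses the method of \citet{Blyth51}, with a Cauchy--Schwarz bound of the kind used by \citet{BH82} and \citet{Eaton92,Eaton01}. The case of a proper $\Pi$ is close in spirit to \citet{Brown66} and \citet{BF74}, who treat invariant procedures under moment conditions. Here the required moments come from the model and not from the prior. The link between admissibility and recurrence is due to \citet{Brown71}. Our integral test has the form of the volume test for recurrence of a manifold \citep[see][]{Grig99}, and the dominating estimators are built from flows of finite energy, as in the transience criterion of \citet{Lyons83}.

Section \ref{sec:adm} contains the results on admissibility, Section \ref{sec:minimax} an application to minimax estimators, and Section \ref{sec:cr} some remarks. The lemmas are proved in the appendices.

\section{Admissibility of generalized Bayes estimators}\label{sec:adm}

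Put $N=(p+n)/2$, $t=\log\eta$ and $\mu=\eta^{1/2}\theta$. A prior is a nonzero $\sigma$-finite measure $G$ for $(\theta,\eta)$. Let $E_D$ denote posterior expectation given $D=(x,s)$. The generalized Bayes estimator is
\begin{equation}\label{delta}
\delta_G=\frac{E_D[\eta\theta]}{E_D[\eta]}=x-\frac{\nabla_xM}{2\,\partial_sM},\qquad
M(x,s)=\int\eta^Ne^{-\eta(\|x-\theta\|^2+s)/2}\,\rd G .
\end{equation}
For a measure $\Pi$ on $\mbR^p$, let $G_\Pi$ be the scale invariant prior $\Pi(\rd\mu)\,\rd\eta/\eta$.

A \emph{gauge} is a nondecreasing function $\ell:[0,\infty)\to[1,\infty)$ with $\sup_r\ell(2r)/\ell(r)<\infty$. Each gauge defines three classes of priors, by conditions as $r\to\infty$.
\begin{itemize}
\item[(A)] $G$ is arbitrary and $G\{|\log\eta|\le r\}=O(r^2\ell(r))$.
\item[(B)] $G=G_\Pi$ and $\Pi\{\|\mu\|\le e^r\}=O(r^2\ell(r))$.
\item[(C)] $G=G_\Pi$, $\Pi$ is spherically symmetric, and $\Pi\{\|\mu\|\le e^r\}=O(e^{2r}\ell(r))$.
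\end{itemize}
The integrals in \eqref{delta} converge in all three classes. In (A) the mass grows polynomially in $|t|$. In (B) and (C) it grows polynomially in $\|\mu\|$, while $\eta(\|x-\theta\|^2+s)$ is a positive definite quadratic form in $(\mu,\eta^{1/2})$.

\begin{thm}\label{thm.main}
Let $\ell$ be a gauge. If
\begin{equation}\label{test}
\int_1^\infty\frac{\rd r}{r\,\ell(r)}=\infty,
\end{equation}
then $\delta_G$ is admissible for every $G$ in class (A), (B) or (C). If \eqref{test} fails, each of the classes (A) and (C) contains a prior for which $\delta_G$ is inadmissible, and so does class (B) when $p\ge2$.
\end{thm}

For $p=1$ the proof for class (C) does not use symmetry, which explains the exception.

\begin{corollary}\label{cor}
\begin{enumerate}
\item For every Markov kernel $\pi(\rd\theta\mid\eta)$, the prior $\pi(\rd\theta\mid\eta)\,\rd\eta/\eta$ gives an admissible estimator.
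\item The prior \eqref{beta} gives an admissible estimator whenever $a\ge-2$, $a>-p/2-1$ and $b>-1$. The same holds for any integrable-away-from-$0$ density of $\lambda$ that is $O(\lambda^a)$ at $0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $\ell\equiv1$. The first prior is in class (A). The second is in class (C), since
\[
\Pi\{\|\mu\|\le\rho\}\le C+C\int_0^{1}\min(1,\lambda\rho^2)^{p/2}\lambda^a\,\rd\lambda=O(\rho^2).\qedhere
\]
\end{proof}

Part 2 includes the cases $a\ge n/2$ and $a=-2$, $b<0$, which \citet{MS21,MS23} do not cover. The next theorem finds all powers of $\eta$ for which Part 1 holds. The restriction $c>-N$ makes the posterior proper.

\begin{thm}\label{thm.power}
Let $c>-N$. If $N/(N+c)$ is a positive integer, then $\pi(\rd\theta\mid\eta)\,\eta^{c-1}\rd\eta$ gives an admissible estimator for every Markov kernel $\pi$. Otherwise there is a spherically symmetric probability measure $\Pi$ such that $\Pi(\rd\mu)\,\eta^{c-1}\rd\eta$ gives an inadmissible estimator.
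\end{thm}

Three lemmas are needed for admissibility. Let $m$ be the marginal measure of $D$. For a function $0\le h\le1$ of the parameter, the Bayes risk difference between $\delta_G$ and the Bayes rule for $h^2G$ is
\[
\Delta(h)=\int\frac{\|E_D[\eta(\delta_G-\theta)h^2]\|^2}{E_D[\eta h^2]}\,\rd m,\qquad 0/0=0 .
\]

\begin{lemma}\label{lem.Blyth}
If $0\le h_i\le1$, $h_i\to1$ pointwise, $\int h_i^2\,\rd G<\infty$ and $\Delta(h_i)\to0$, then $\delta_G$ is admissible.
\end{lemma}

Put $Z=\eta^{1/2}(X-\theta)$, $V=\eta S$ and $U=\eta(\|X\|^2+S)$. The law of $(Z,V)$ does not depend on the parameter. The symbol $\Xi$ denotes a quantity
\[
C(1+\|Z\|+V+|\log V|)^C,
\]
where the constant $C\ge1$ may change at each appearance. For a function $h(\theta,\eta)$ write $\hat h=h(x,1/s)$. Finally let $u=\log(1+\|\mu\|^2)$ and $\zeta=u-t$.

\begin{lemma}\label{lem.plug}
We have $|\hat t-t|+|\hat u-u|\le\Xi$, $\ |\hat\zeta-\zeta|\le\Xi e^{-u/2}$ and $(1+U)^{-1}\le\Xi e^{-u}$.
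\end{lemma}

\begin{lemma}\label{lem.Delta}
Let $0\le h\le1$ and $\Lambda\ge0$ be functions of the parameter with $|h-\hat h|\le\Xi\hat\Lambda$ and $\hat\Lambda\le\Xi\Lambda$.
\begin{enumerate}
\item In classes (A) and (B), $\Delta(h)\le C\int\Lambda^2\,\rd G$.
\item In class (C), suppose also that $h$ is a Lipschitz function of $(u,t)$ with $|\partial_th|\le\Xi\hat\Lambda$. Then $\Delta(h)\le C\int\Lambda^2e^{-u}\,\rd G$.
\end{enumerate}
Here $C$ depends only on $p$, $n$ and the constants in $\Xi$.
\end{lemma}

Three more lemmas are needed for inadmissibility. An estimator whose risk $R$ is everywhere infinite is dominated by $X$. It therefore suffices to lower the risk strictly wherever it is finite. The first lemma provides the examples in classes (A) and (B).

\begin{lemma}\label{lem.one}
Let $p=1$ and $\alpha>0$. Let $\nu>0$ satisfy
\begin{equation}\label{nu}
\nu(t)\le\nu(t+r)\le e^{\alpha r}\nu(t)\quad(t\in\mbR,\ r\ge0),\qquad\int_0^\infty\frac{\rd t}{\nu(t)}<\infty .
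\end{equation}
Under $G$, let $\mu=\pm1$ with equal probabilities and let $t$ have density $\nu$. Then some estimator has strictly smaller risk than $\delta_G$ at every $(\theta,\eta)$. For fixed $\alpha$, this estimator can be chosen to depend measurably on $\nu$.
\end{lemma}

For spherically symmetric problems we use the coordinates
\begin{equation}\label{radial}
y=\log\frac{\|x\|^2}{s},\qquad\tau=\frac1k\log M,\qquad\text{where }k=\frac n2+1,\quad M=\|x\|^{-2N}e^{ny/2}q(y).
\end{equation}
We write $Y$ for the observed value of $y$.

\begin{lemma}\label{lem.risk}
Let $M$ have the form \eqref{radial}, with $q>0$ smooth and $\bar v=n+2q'/q>0$. Let $\delta=x-\nabla_xM/(2\partial_sM)$. Let $I$ be an interval, bounded below, on which $\bar v$, $\bar v'$ and $e^y/q$ are bounded. Let $J(y,\tau)$ be continuous and piecewise smooth, with $J$ and $\nabla J$ bounded. Suppose that $J=0$ for $y\notin I$ and that $J\to0$ as $y\to\infty$. Put $\gamma=\bar vJx/(4Nq)$. Then, wherever $R(\theta,\eta,\delta)<\infty$,
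\[
R(\theta,\eta,\delta+\epsilon\gamma)-R(\theta,\eta,\delta)\le
E\Bigl[\frac1q\Bigl\{2\epsilon\,\partial_yJ+C\epsilon^2\frac{e^y}{q}|J|\,(|J|+\|\nabla J\|)\Bigr\}\Bigr],
\]
with $C$ independent of $(\theta,\eta)$ and $\epsilon$.
\end{lemma}

The example in class (C) lives on a geometric sequence of spheres. Put $\ell_j=\ell(2^j)$. Let $\varpi=\ell_j$ on $[2^j,2^{j+1})$ for $j\ge0$, and $\varpi=\ell_0$ on $[0,1)$. For $L>0$, let $\Pi_L$ spread the mass $(L/n)e^{iL}\varpi(iL)$ uniformly over the sphere $\|\mu\|^2=e^{iL}$, for $i=0,1,\dots$. Then $G_{\Pi_L}$ is in class (C).

\begin{lemma}\label{lem.lattice}
There are $L>0$ and a smooth periodic function $\varrho(y)$ with the following properties.
\begin{enumerate}
\item For $G_{\Pi_L}$, the function $M$ has the form \eqref{radial}. For large $y$, $q\asymp e^y\varpi(y)$, and $\bar v$ and $\bar v'$ are bounded.
\item Let $r=2^j$ be large and $Q_j=[r,2r]\times[-5r,5r]$. Let $F(y,\tau)\ge0$ be smooth and supported in $[5r/4,7r/4]\times[-4r,4r]$. Then, for all $(\theta,\eta)$,
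\[
E\Bigl[\frac{\partial_y(\varrho F)+\partial_\tau F}{q}\Bigr]\le C\sup\|\nabla^2F\|\;E\Bigl[\frac{1_{Q_j}}{q}\Bigr],
\]
with $C$ independent of $j$, $F$ and $(\theta,\eta)$.
\end{enumerate}
\end{lemma}

Lemma \ref{lem.risk} involves only the derivative in $y$, that is, along the level curves of $M$. Part 2 of Lemma \ref{lem.lattice} lets a rapidly oscillating $J$ supply a derivative in $\tau$ as well. This makes the problem two-dimensional.

\subsection{Proof of Theorem \ref{thm.main}: admissibility}

Assume \eqref{test}. For $r\ge0$ and $i\ge1$, put
\[
I(r)=\int_0^r\frac{\rd r'}{(1+r')\ell(r')},\qquad
\psi_i(r)=\Bigl(1-\frac{I(r)}{I(i)}\Bigr)_+,\qquad
g_i(r)=\frac1{I(i)(1+r)\ell(r)(1+r/i)} .
\]
Then $\psi_i\to1$ and $|\psi_i'|\le2g_i$. Since $\ell$ is a gauge, we have, uniformly in $i$,
\begin{equation}\label{mod}
g_i(r)+|\psi_i(r)-\psi_i(r')|\le C(1+|r-r'|)^Cg_i(r').
\end{equation}
If a measure $\vartheta$ on $[0,\infty)$ satisfies $\vartheta[0,r]=O(r^2\ell(r))$, a dyadic decomposition gives
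\begin{equation}\label{energy}
\int g_i^2\,\rd\vartheta\le C\int_0^\infty g_i^2(r)(1+r)\ell(r)\,\rd r\le C\,\frac{I(i)+1}{I(i)^2}\to0 .
\end{equation}
In each case below, $\int h_i^2\,\rd G<\infty$. The hypotheses of Lemma \ref{lem.Delta} follow from \eqref{mod} and Lemma \ref{lem.plug}, with constants independent of $i$.

\emph{Class (A).} Take $h_i=\psi_i(|t|)$ and $\Lambda=g_i(|t|)$. Then $\Delta(h_i)\to0$ by \eqref{energy}.

\emph{Class (C).} Take $h_i=\psi_i(|t|+u)$ and $\Lambda=g_i(|t|+u)$. The measure $e^{-u}G$ gives the set $\{|t|+u\le r\}$ mass at most $2r\int_{u\le r}e^{-u}\rd\Pi=O(r^2\ell(r))$. Again $\Delta(h_i)\to0$.

\emph{Class (B).} For $A\ge1$ let $\xi_A(\zeta)=A/(A+|\zeta|)$, the cutoff used by \citet{MS21}. It satisfies
\[
|\xi_A'|\le\xi_A/A,\qquad\xi_A(\zeta')\le(1+|\zeta-\zeta'|)\,\xi_A(\zeta),\qquad\int\xi_A^2=2A .
\]
Fix $K$ with $\int(1+u)^{-2K}\rd\Pi<\infty$. By Lemma \ref{lem.plug}, $|\hat\zeta-\zeta|\le\Xi(1+\hat u)^{-K}$. So Lemma \ref{lem.Delta} applies, uniformly in $A$, to
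\[
h_i=\psi_i(u)\,\xi_A(\zeta),\qquad\Lambda=\xi_A(\zeta)\{g_i(u)+A^{-1}(1+u)^{-K}\}.
\]
Integrating first over $t$ gives $\Delta(h_i)\le CA\int g_i^2(u)\,\rd\Pi+C/A$. By \eqref{energy}, this tends to $0$ if $A=A_i\to\infty$ slowly enough.

In all three cases Lemma \ref{lem.Blyth} gives admissibility. \qed

\subsection{Proof of Theorem \ref{thm.main}: inadmissibility}

Assume that \eqref{test} fails.

\emph{Classes (A) and (B).} For $\alpha>0$ put
\[
\nu_\alpha(t)=\int_0^\infty e^{\alpha(t-v)}\exp(-e^{t-v}/2)\,v\,\ell(v)\,\rd v .
\]
This function is $O(e^{\alpha t})$ as $t\to-\infty$, is of order $t\ell(t)$ as $t\to\infty$, and satisfies \eqref{nu}. For $p=1$, Lemma \ref{lem.one} with $\nu=\nu_1$ gives the example in class (A).

For $p\ge2$, write $x=(x_1,x_*)$ and $\theta=(\theta_1,\theta_*)$. Let $\mu_1=\pm1$ with equal probabilities, independently of $(\theta_*,\eta)$. For fixed $x_*$, the first coordinate of $\delta_G$ is then the estimator of Lemma \ref{lem.one}. Its $\nu$ is the joint prior density of $(t,X_*)$ at $x_*$. Suppose that this $\nu$ satisfies \eqref{nu}, with a fixed $\alpha$, for a set of $x_*$ of positive measure. Improve the first coordinate on that set and change nothing else. Since $X_*$ is independent of $(X_1,S)$ given the parameter, the risk strictly decreases wherever it is finite.

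For class (A), let $t$ have density $\nu_1$ and let $\theta_*\sim N_{p-1}(0,I)$ independently. Then $\nu$ is $\nu_1(t)$ times the $N_{p-1}(0,(1+e^{-t})I)$ density at $x_*$. If $\|x_*\|^2\le p-1$, the logarithmic derivative in $t$ of the second factor lies in $[0,(p-1)/2]$. So \eqref{nu} holds.

For class (B), put $\alpha=(p-1)/2$ and give $\mu_*$ the measure
\[
\int_0^\infty N_{p-1}(0,(e^v-1)I)\,v\,\ell(v)\,\rd v .
\]
Then $\nu(t)\propto\nu_\alpha(t+\log\|x_*\|^2)$, which satisfies \eqref{nu} for all $x_*\ne0$. Moreover,
\[
\Pi\{\|\mu\|\le e^r\}\le\int_0^\infty\min\{1,Ce^{2\alpha r}(e^v-1)^{-\alpha}\}\,v\,\ell(v)\,\rd v=O(r^2\ell(r)).
\]

\emph{Class (C).} Replacing $\ell$ by $\min\{\ell(r),(1+r)^{1/4}\}$ shrinks the class and keeps the integral in \eqref{test} finite. So we may assume $\ell_j\le C2^{j/4}$. Take the prior of Lemma \ref{lem.lattice}. Since $\sum1/\ell_j<\infty$, we can define, for a large $j_0$ to be chosen,
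\[
c_j=\Bigl(\sum_{i\ge j}\frac1{\ell_i}\Bigr)^{-1},\qquad d_j=\frac{c_j^2}{\ell_j}+2^{-j/2},\qquad a_j=\sum_{j_0\le i<j}d_i .
\]
We have $c_j\le\ell_j$ and $c_{j+1}-c_j=c_jc_{j+1}/\ell_j$. Hence $c_{j+1}\le Cc_j$ and $a_{j+1}\le c_{j+1}+4\le Cc_j$, with $C$ independent of $j_0$.

Let $\phi$ be a smooth probability density that is positive exactly on $(-3,3)$. Let $\chi$ be a smooth probability density supported in $[3,4]$. Put $\phi_j(\tau)=2^{-j}\phi(2^{-j}\tau)$, and define $\chi_j$ likewise. Set
\[
\sigma_{j_0}=0,\qquad\sigma_{j+1}=a_j\chi_j+d_j\phi_{j+1}.
\]
Thus $\sigma_j$ has mass $a_j$ and is supported in $[-3\cdot2^j,3\cdot2^j]$. Let $\lambda$ be smooth and nondecreasing, equal to $0$ below $5/4$ and to $1$ above $7/4$. On the strip $r\le y\le2r$, where $r=2^j$ and $j\ge j_0$, define
\begin{align*}
J_1&=\{1-\lambda(y/r)\}\sigma_j(\tau)+\lambda(y/r)\,a_j\chi_j(\tau)+(y/r-1)\,d_j\phi_{j+1}(\tau),\\
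F&=\frac{\lambda'(y/r)}{r}\int_{-\infty}^\tau(\sigma_j-a_j\chi_j),\qquad\Sigma=\frac{d_j}{r}\,\phi_{j+1}(\tau).
\end{align*}
Set all three equal to $0$ for $y<2^{j_0}$. Then $J_1$ is continuous and $\partial_yJ_1+\partial_\tau F=\Sigma$. So $J=\varrho F-J_1$ satisfies
\[
\partial_yJ=\{\partial_y(\varrho F)+\partial_\tau F\}-\Sigma .
\]

On the $j$th strip, $F$ is nonnegative and is supported as Lemma \ref{lem.lattice} requires. Also $\|\nabla^2F\|\le Cc_jr^{-3}\le Cr^{-11/4}$, whereas $\Sigma\ge r^{-5/2}/C$ on $Q_j$. Apply that lemma to each strip and sum. For $j_0$ large enough,
\[
E[\partial_yJ/q]\le-\tfrac12E[\Sigma/q]\qquad\text{for all }(\theta,\eta).
\]
On the $j$th strip we also have $|J|\le Cc_j\phi_{j+1}(\tau)$ and $|J|+\|\nabla J\|\le Cc_j/r$. Therefore
\[
\frac{e^y}{q}|J|(|J|+\|\nabla J\|)\le\frac{Cc_j^2\phi_{j+1}}{r\ell_j}\le C\Sigma .
\]
Since $c_j/r\to0$, Lemma \ref{lem.risk} applies. It bounds the risk difference by $(-\epsilon+C\epsilon^2)E[\Sigma/q]$. For small $\epsilon>0$ this is negative at every $(\theta,\eta)$. \qed

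\subsection{Proof of Theorem \ref{thm.power}}

Put $K=N+c$. By \eqref{delta}, the estimator is unchanged when $M$ is replaced by a positive power of $M$.

Suppose first that $j=N/K$ is an integer. For $(\theta_i,\eta_i)$, $i=1,\dots,j$, put $\eta=\sum\eta_i$ and $\theta=\sum\eta_i\theta_i/\eta$. Then
\[
\sum\eta_i\|x-\theta_i\|^2=\eta\|x-\theta\|^2+\sum\eta_i\|\theta_i-\theta\|^2 .
\]
Hence $M^j$ is the function \eqref{delta} for the prior $G'$ that is the image in $(\theta,\eta)$ of
\[
\eta^{-N}\exp\Bigl(-\frac12\sum\eta_i\|\theta_i-\theta\|^2\Bigr)\prod_{i=1}^j\eta_i^{K-1}\pi(\rd\theta_i\mid\eta_i)\,\rd\eta_i .
\]
The $\eta$-marginal of $G'$ is at most $C\eta^{jK-N-1}\rd\eta=C\,\rd\eta/\eta$. So $G'$ is in class (A) with $\ell\equiv1$, and $\delta_G=\delta_{G'}$ is admissible.

Now suppose that $N/K$ is not an integer. We use the classical obstruction that complex zeros pose to fractional convolution powers. Fix $\|x\|=1$ and regard $M$ as a holomorphic function on $\Re s>0$. When $\Pi$ is uniform on the sphere of radius $\rho$, it equals
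\[
M_\rho(s)=\int_0^\infty e^{-\eta s/2}\,\eta^{K-1}e^{-(\sqrt\eta-\rho)^2/2}A(\rho\sqrt\eta)\,\rd\eta,\qquad A(z)\asymp(1+z)^{-(p-1)/2}.
\]
As $\rho\to\infty$, the normalized measure in this Laplace transform concentrates at $\eta/\rho^2=1$. Hence, locally uniformly on $\Re s>0$,
\[
\frac{M_\rho(2s/\rho^2)}{M_\rho(0)}+e\,\frac{M_{\sqrt2\rho}(2s/\rho^2)}{M_{\sqrt2\rho}(0)}\to e^{-s}+e^{1-2s}.
\]
The limit has a simple zero at $1+\mathrm{i}\pi$. By Hurwitz's theorem, some probability measure $\Pi$ on two spheres gives an $M$ with a simple zero in $\Re s>0$. Fix this $\Pi$.

Put $\widetilde M=M^{N/K}$ for real $s$. It has no holomorphic extension to $\Re s>0$, since the logarithmic derivative of such an extension would have the nonintegral residue $N/K$. By Bernstein's theorem, $\widetilde M$ is not completely monotone. So there are an integer $j$ and a smooth $\chi\ge0$, compactly supported in $(0,\infty)$, with $\int\chi\,(-1)^j\widetilde M^{(j)}\rd s<0$.

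As a function of $(x,s)$, $\widetilde M$ has the form \eqref{radial}, with $q(y)=s^{n/2}\widetilde M(s)$ at $s=e^{-y}$. Define $b_0(y)=-s^{1-n/2}\chi^{(j)}(s)$ at $s=e^{-y}$. Given $X=x$, the variable $e^{-Y}$ has density proportional to $s^{n/2-1}e^{-\eta\|x\|^2s/2}$. Integrating by parts $j$ times shows that
\[
E[b_0(Y)]\le0\quad\text{for all }(\theta,\eta),\qquad\int b_0q\,\rd y>0 .
\]
Let $I$ be a compact interval containing the support of $b_0$. Let $\Sigma$ be the multiple of $1_I$ with $\int\Sigma=\int b_0q$, and put $J(y)=\int_{-\infty}^y(b_0q-\Sigma)$. Then $J$ vanishes outside $I$. Lemma \ref{lem.risk}, applied to $\widetilde M$, bounds the risk difference by $(-2\epsilon+C\epsilon^2)E[\Sigma/q]$. This is negative for small $\epsilon>0$. \qed

\section{Minimaxity of generalized Bayes estimators}\label{sec:minimax}

Let $p\ge3$ and $W=\|X\|^2/S$. By \citet{Bar70}, the estimator $\{1-\phi(W)/W\}X$ is minimax if $\phi$ is nondecreasing and $0\le\phi\le2(p-2)/(n+2)$. The simple Bayes estimators below are due to \citet{MS05}. \citet{MS20} proved them admissible among equivariant estimators, and the results of \citet{MS21,MS23} concern the case $\beta=\alpha+1$.

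\begin{corollary}
Let $p\ge3$, $n\ge1$, $\alpha\ge(p-2)/(n+2)$ and $\beta\ge\alpha+1$. Then
\[
\Bigl(1-\frac{\alpha}{W+\beta}\Bigr)X
\]
is admissible among all estimators. It is also minimax if $\alpha\le2(p-2)/(n+2)$.
\end{corollary}
\begin{proof}
Put $A=N\alpha/(1+\alpha)$ and $\lambda_0=(1+\alpha)/\beta\le1$. In \eqref{beta}, give $\lambda$ the density $\lambda^{A-p/2-1}(\lambda_0-\lambda)^{N-A-1}$ on $(0,\lambda_0)$. Then
\[
M\propto\int_0^{\lambda_0}\frac{\lambda^{A-1}(\lambda_0-\lambda)^{N-A-1}}{(s+\lambda\|x\|^2)^N}\,\rd\lambda\propto s^{A-N}(s+\lambda_0\|x\|^2)^{-A},
\]
and \eqref{delta} is the stated estimator. The lower bound on $\alpha$ is equivalent to $A-p/2-1\ge-2$, so Corollary \ref{cor} applies. Minimaxity follows with $\phi(w)=\alpha w/(w+\beta)$.
\end{proof}

\section{Concluding remarks}\label{sec:cr}

Admissibility under the invariant prior on the scale requires nothing of the conditional prior beyond propriety. For improper priors, the single test \eqref{test} gives the exact limit in all three classes. Spherical symmetry raises the permitted mass of a ball from essentially $(\log\rho)^2$ to essentially $\rho^2$.

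Theorems \ref{thm.main} and \ref{thm.power} are exact statements about classes of priors. They do not decide each individual prior of faster growth, and growth alone cannot do so. Indeed, for $c<0$ the priors in Theorem \ref{thm.power} have exponential growth in $|\log\eta|$, and both outcomes occur. Our counterexample in class (C) is not a scale mixture of normals. We have not determined the optimal growth condition within that smaller family.

\appendix
\section{Proofs of lemmas in Section \ref{sec:adm}}

Write $\delta=\delta_G$, and let $\mathbb P$ be the joint measure of parameter and data.

\subsection{Proof of Lemma \ref{lem.Blyth}}
The Bayes risk of $\delta$ under $h_i^2G$ is at most $\Delta(h_i)+p\int h_i^2\rd G$, which is finite for large $i$. Suppose that the risk of $\delta+\gamma$ nowhere exceeds that of $\delta$. Then $\Gamma_i=\int\eta\|\gamma\|^2h_i^2\,\rd\mathbb P$ is finite, and
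\[
\Gamma_i\le-2\int\gamma\cdot E_D[\eta(\delta-\theta)h_i^2]\,\rd m\le2\{\Gamma_i\Delta(h_i)\}^{1/2}.
\]
So $\Gamma_i\to0$, and Fatou's lemma gives $\gamma=0$ almost everywhere for $m$. Since $m$ has a positive Lebesgue density, the two risk functions coincide. \qed

\subsection{Proof of Lemma \ref{lem.plug}}
We have $\hat t-t=-\log V$ and $\hat\zeta-\zeta=\log(Ue^{-u})$. Since $U^{1/2}=\|(\mu+Z,V^{1/2})\|$ and $e^{u/2}=\|(\mu,1)\|$,
\[
|U^{1/2}-e^{u/2}|\le B:=\|Z\|+|V^{1/2}-1| .
\]
Also $1+\|\mu+Z\|^2\ge e^u/\{2(1+\|Z\|^2)\}$. This proves the last claim, and it gives $U\ge\min(1,V)e^u/\Xi$. Hence $|\hat\zeta-\zeta|\le\Xi$, and the first claim follows. If $B\le e^{u/2}/2$, then $|\hat\zeta-\zeta|\le4Be^{-u/2}$. Otherwise $e^{u/2}\le\Xi$. The second claim holds in both cases. \qed

\subsection{Proof of Lemma \ref{lem.Delta}}
Put $\Omega=1$ in Part 1 and $\Omega=(1+U)^{-1}$ in Part 2. We first find vectors $\mathbf a,\mathbf b$, depending on parameter and data, such that for $\Phi=1$ and $\Phi=h^2$,
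\begin{equation}\label{rep}
E_D[\eta(x-\theta)\Phi]=E_D[\eta^{1/2}(\mathbf a\,\Phi+\mathbf b\,\partial_t\Phi)],\qquad\|\mathbf a\|^2+\|\mathbf b\|^2\le\Xi\Omega .
\end{equation}
In Part 1 take $\mathbf a=Z$ and omit the term in $\mathbf b$. The same choice works in Part 2 when $\|x\|^2\le s$, because then $U\le2V$.

Consider Part 2 with $\|x\|^2>s$. The left side of \eqref{rep} is parallel to $x$, by symmetry, or trivially if $p=1$. Given $\mu$, the posterior density of $t$ is proportional to $\eta^N\exp\{-(\|\eta^{1/2}x-\mu\|^2+\eta s)/2\}$. Integration by parts in $t$ gives, for bounded Lipschitz $\Psi$,
\[
E_D[\eta\,x\cdot(x-\theta)\Psi]=E_D[(2N-V)\Psi+2\partial_t\Psi].
\]
Apply this to $\Psi=\chi\Phi$, where $\chi=U/(1+U)$. We obtain
\[
E_D[\eta\,x\cdot(x-\theta)\Phi]=E_D[A\Phi+2\chi\,\partial_t\Phi],\qquad
A=\frac{\eta^{1/2}x\cdot Z+2\chi}{1+U}+(2N-V)\chi .
\]
Here $A^2\le\Xi\chi$ and $\eta\|x\|^2\ge U/2$. So \eqref{rep} holds with $\mathbf a=Ax/(\eta^{1/2}\|x\|^2)$ and $\mathbf b=2\chi x/(\eta^{1/2}\|x\|^2)$.

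Let $E_D^*[\,\cdot\,]=E_D[\eta\,\cdot\,]/E_D[\eta]$ and $\bar h=(E_D^*[h^2])^{1/2}$. By \eqref{rep},
\[
E_D[\eta(\delta-\theta)h^2]=E_D[\eta^{1/2}\mathbf a\,(h-\bar h)(h+\bar h)]+2E_D[\eta^{1/2}\mathbf b\,h\,\partial_th].
\]
Since $E_D[\eta(h+\bar h)^2]\le4E_D[\eta h^2]$, the Cauchy--Schwarz inequality yields
\[
\Delta(h)\le8\int E_D\bigl[\|\mathbf a\|^2(h-\bar h)^2+\|\mathbf b\|^2(\partial_th)^2\bigr]\,\rd m .
\]
The triangle inequality in $L^2(E_D^*)$ gives $(\bar h-\hat h)^2\le E_D^*[(h-\hat h)^2]\le\hat\Lambda^2E_D^*[\Xi]$. Using Lemma \ref{lem.tilt}, we conclude that
\[
\Delta(h)\le\int\hat\Lambda^2E_D[\Omega\Xi]\,E_D^*[\Xi]\,\rd m\le\int\Lambda^2\,\Omega\,\Xi\,(1+V^{-1/4})\,\rd\mathbb P .
\]
In Part 2, $\Omega\le\Xi e^{-u}$. Finally, $E[\Xi(1+V^{-1/4})]$ is a finite constant for every $n\ge1$. \qed

\subsection{Proof of Lemma \ref{lem.one}}
All constants in this proof depend only on $n$ and $\alpha$.

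\emph{Step 1: coordinates.} Use the variables $x$ and $T=(x^2+s)/2$, with subscripts for partial derivatives. The sampling density is a positive multiple of $s^{n/2-1}\mathcal E$, where $\mathcal E=e^{\eta\theta x-\eta T}$. Up to a constant factor,
\[
M=\int\eta^N\cosh(\eta^{1/2}x)e^{-\eta T}\nu(t)\,\rd t,\qquad\delta=-M_x/M_T .
\]
In this proof let $\tau=\log M$ and $z=x/\sqrt{2T}$. We work on the strip $|z|\le1/2$. Substituting $v=\eta T$ gives
\[
T^NM=\int_0^\infty v^{N-1}\cosh(z\sqrt{2v})\,e^{-v}\nu(\log v-\log T)\,\rd v .
\]
By \eqref{nu}, the ratio $\nu(\log v-\log T)/\nu(-\log T)$ lies between $\min(1,v^\alpha)$ and $\max(1,v^\alpha)$. So $T^NM\asymp\nu(-\log T)$, and each positive posterior moment of $v$ is bounded above and below. Hence all derivatives of positive order of $\tau$ in $(z,\log T)$ are bounded, and $-T\tau_T\asymp1$. Moreover, $-\partial\tau/\partial\log T\in[N,N+\alpha]$ at fixed $z$. Thus $(z,\tau)\in[-1/2,1/2]\times\mbR$ are coordinates, with Jacobian of order $T^{-3/2}$ relative to $(x,T)$.

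Call a function of $(z,\tau)$ \emph{tame} if it and all its derivatives are bounded. The functions $T\tau_T$, $T^{1/2}\tau_x$ and $T\tau_{xx}$ are tame. The operators $T^{1/2}\partial_x$ and $T\partial_T$ are combinations of $\partial_z$ and $\partial_\tau$ with tame coefficients. At $z=0$ we have $\tau_x=0$ and $T\tau_{xx}=E_D[v]\asymp1$. So there is $z_0\in(0,1/2)$ such that, on $|z|\le z_0$, $T\tau_{xx}\asymp1$ and
\[
\upsilon=\tau_x/\sqrt{\tau_{xx}}\quad\text{is tame, with }\upsilon(0,\tau)=0\text{ and }\partial_z\upsilon\asymp1 .
\]

Let $w(\tau)$ be the value of $T^NM$ at $z=0$. Then $T^NM\asymp w(\tau)$ on the strip, and $\int_0^\infty\rd\tau/w<\infty$. The function $(\log w)'$ is tame, with values in $[0,\alpha_0]$, where $\alpha_0=\alpha/(N+\alpha)<1$. Put
\[
J(\tau)=\Bigl(\int_\tau^\infty\frac{\rd\tau'}{w(\tau')}\Bigr)^{-1},\qquad\tilde J(\tau)=\int_0^\infty e^{-r}J(\tau+r)\,\rd r .
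\]
Then $J'=J^2/w\le\alpha_0J$, and every derivative of $J'$ is $O(J')$. Also $\tilde J-\tilde J'=J$, and $\tilde J$ and its derivatives are $O(J)$.

\emph{Step 2: a fourth-order inequality.} Let $\mathcal L=\partial_x^2+\partial_T$. Then $\mathcal LM=0$, so
\[
\mathcal Ah:=M^{-1}\mathcal L(Mh)=h_{xx}+2\tau_xh_x+h_T .
\]
The function $H=\mathcal E/M$ satisfies $\mathcal A^2H=(\eta^2\theta^2-\eta)^2H\ge0$. From $\mathcal LM=0$ we also get $\mathcal A\tau=\tau_x^2$ and $\mathcal A\tau_x=0$. So for $h=\varphi(\tau)$ and $\chi=\varphi''+\varphi'$, we have $\mathcal Ah=\chi\tau_x^2$ and
\begin{equation}\label{A2}
\tau_{xx}^{-2}\mathcal A^2h=2\chi+(4\upsilon^2+\upsilon^4)\chi'+\upsilon^4\chi'' .
\end{equation}

The operator $\tau_{xx}^{-2}\mathcal A^2$ has tame coefficients on $|z|\le z_0$. Let $\omega$ be a smooth probability density supported very near $0$. Integration by parts produces a function $B(z,\tau)$, supported in $|z|\le z_0$, such that
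\begin{equation}\label{B}
\iint\tau_{xx}^{-2}(\mathcal A^2h)\,\omega(\upsilon)\tilde J(\tau)\,\rd\upsilon\,\rd\tau=-\iint hB\,\rd z\,\rd\tau
\end{equation}
for all smooth $h$ with compact support in $\tau$. The function $B$ and its first derivatives are $O(J)$.

Identity \eqref{B} extends to $h=H$. Indeed, $H$ and its derivatives are $O(e^{-\tau})$ as $\tau\to\infty$ and decay faster than any exponential as $\tau\to-\infty$, while $J=O(1+e^{\alpha_0\tau})$. Therefore $\iint HB\le0$. Taking instead $h=\varphi(\tau)$, and using \eqref{A2} and $\tilde J-\tilde J'=J$, we find
\[
\kappa(\tau):=\int B\,\rd z=2J'-m_1J''+m_2J''',\qquad m_1=\int(4\upsilon^2+\upsilon^4)\omega,\quad m_2=\int\upsilon^4\omega .
\]
Fix $\omega$ so concentrated that $J'\le\kappa\le3J'$.

\emph{Step 3: the improvement.} On the strip put
\[
j(z,\tau)=\int_{-1/2}^z\{B(z',\tau)-\kappa(\tau)\}\,\rd z',\qquad\gamma=\frac{|\tau_T|\,j}{Ms^{n/2-1}},
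\]
and put $\gamma=0$ elsewhere. Note that $j(\pm1/2,\tau)=0$, and that $j$ and its first derivatives are $O(J)$.

The vector field $\mathcal D=\partial_x+\delta\partial_T$ annihilates $\tau$ and satisfies $\mathcal D\mathcal E=\eta(\theta-\delta)\mathcal E$. Also $|\tau_T|\mathcal Dz$ is the absolute Jacobian of $(z,\tau)$. Hence, with integrals in $(z,\tau)$ taken over the strip,
\[
\iint\eta\gamma(\delta-\theta)\,s^{n/2-1}\mathcal E\,\rd x\,\rd T=-\iint j\,\partial_zH=\iint H(B-\kappa)\le-\iint HJ' .
\]
Next, $|\partial_T(\gamma^2s^{n/2-1})|\le CT^{-2-n/2}M^{-2}J^2$. Integrating by parts in $T$ gives
\[
\iint\eta\gamma^2s^{n/2-1}\mathcal E\,\rd x\,\rd T=\iint\mathcal E\,\partial_T(\gamma^2s^{n/2-1})\,\rd x\,\rd T\le C\iint\frac{HJ^2}{T^NM}\le C\iint HJ' .
\]
The risk of $\delta$ is finite, because $|\delta|\le C\sqrt T$. So $\delta+\epsilon\gamma$ has strictly smaller risk at every parameter value, for a small $\epsilon>0$. The choices of $z_0$, $\omega$ and $\epsilon$ depend only on $n$ and $\alpha$, and the rest of the construction is explicit. This gives measurability in $\nu$. \qed

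\subsection{Proof of Lemma \ref{lem.risk}}
We have $\bar v=-2s\,\partial_sM/M$, and homogeneity of $M$ gives $x\cdot(\delta-x)=s(1-2N/\bar v)$. The hypotheses imply $\|\gamma\|^2+|\gamma\cdot(\delta-x)|\le Cs$, so the expectations below are finite.

In the coordinates $(y,\tau,x/\|x\|)$, the measure $Ms^{n/2-1}\rd x\,\rd s$ is a constant multiple of $q(y)\,\rd y\,\rd\tau$ times uniform measure on the sphere. In these coordinates the sampling density is therefore $C_\eta Hq$, where
\[
H=e^{-\eta(\|x-\theta\|^2+s)/2}/M .
\]
The vector field $x\cdot\nabla_x+2x\cdot(\delta-x)\,\partial_s$ annihilates $M$ and $x/\|x\|$, and maps $y$ to $4N/\bar v$. So it equals $(4N/\bar v)\partial_y$. It maps $H$ to $\eta\,x\cdot(\theta-\delta)H$. Consequently,
\[
E[\eta\,\gamma\cdot(\delta-\theta)]=-C_\eta\int J\,\partial_yH=C_\eta\int H\,\partial_yJ=E[\partial_yJ/q].
\]
There are no boundary terms, since $H\le e^{-k\tau}$.

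Now let $\Phi=\|\gamma\|^2/s=e^y\bar v^2J^2/(4Nq)^2$. The chi-square identity gives $E[\eta\|\gamma\|^2]=E[n\Phi+2s\,\partial_s\Phi]$. Since $s\,\partial_s=-\partial_y-\{\bar v/(2k)\}\partial_\tau$, the last integrand is at most $Ce^yq^{-2}|J|(|J|+\|\nabla J\|)$. \qed

\subsection{Proof of Lemma \ref{lem.lattice}}
Part 1 holds for every $L$, by Lemma \ref{lem.q}. For Part 2, let $f$ be the density of $\log\chi^2_{n+2}$, so that $f(v)\propto\exp(kv-e^v/2)$. Put
\[
P(y)=L\sum_{i\in\mathbb Z}f(iL-y),\qquad\Theta(y)=y+\frac1k\log P(y),\qquad\mathsf K\Phi(u)=\int f(u-y)\Phi(y)\,\rd y .
\]
In this proof $u$ is a free real variable. If $\Phi$ has period $L$, then $\mathsf K\Phi(0)=L^{-1}\int_0^LP\Phi$.

\emph{Step 1: choice of $L$ and $\varrho$.} Let $\omega=2\pi/L$, and put
\[
\varphi(\omega)=\int f(-y)e^{\mathrm i\omega y}\rd y=\frac{2^{-\mathrm i\omega}\Gamma(k-\mathrm i\omega)}{\Gamma(k)},\qquad
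\beta(y)=\Re\frac{e^{\mathrm i\omega y}}{\varphi(\omega)}-1 .
\]
Then $\mathsf K\beta(u)=\cos\omega u-1$. In particular, $\beta P$ has mean zero over a period. Differentiating $\varphi$ gives
\[
B:=-\mathsf K(\beta\Theta)(0)=\Re\frac{\Gamma'}{\Gamma}(k-\mathrm i\omega)-\frac{\Gamma'}{\Gamma}(k)-\frac1{kL}\int_0^L\beta P\log P .
\]
The Fourier coefficients of $P$ are $\varphi(-j\omega)$, $j\in\mathbb Z$. By Stirling's formula, $|P-1|\le3|\varphi(\omega)|$ for large $\omega$. Since $|\beta|\le2/|\varphi(\omega)|$, the last term in $B$ stays bounded as $\omega\to\infty$. The first term tends to infinity. Fix $\omega$ with $B>0$.

Let $\varrho$ be a periodic antiderivative of $\beta P/B$. Define the smooth $L$-periodic functions
\begin{align*}
A_1(u)&=\int f(u-y)\Bigl\{\frac{\beta(y)(y-u)}B+\frac{\varrho(y)}{P(y)}\Bigr\}\rd y,\\
A_2(u)&=\int f(u-y)\Bigl\{\frac{\beta(y)(\Theta(y)-\Theta(u))}B+\frac1{P(y)}\Bigr\}\rd y .
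\end{align*}
Since $\mathsf K(1/P)(0)=1$, we have $A_2(0)=0$, and we can choose the constant in $\varrho$ so that $A_1(0)=0$. Hence
\begin{equation}\label{AA}
A_1(u)^2+A_2(u)^2\le C(1-\cos\omega u).
\end{equation}

\emph{Step 2: conditioning.} Normalize $\sup\|\nabla^2F\|=1$, so that $F+\|\nabla F\|\le Cr^2$. We prove the inequality conditionally on $X=x\ne0$. Put $u=\log(\eta\|x\|^2)$. Then $Y$ has density $ne^{y-u}f(u-y)$, and $(Y,\tau)$ lies on a curve. By Lemma \ref{lem.q}, for some $\tau_1$ depending on $x$ and $j$, this curve satisfies
\[
\tau=\tau_1+y+O(1)\ \text{ on }[r,2r],\qquad\tau=\tau_1+\Theta(y)+O(e^{-r/4})\ \text{ on }[5r/4,7r/4].
\]
If the curve misses the support of $F$, there is nothing to prove. Otherwise its whole portion over $[r,2r]$ lies in $Q_j$. After multiplying by $\ell_je^u/n$, it suffices to show that
\begin{equation}\label{goal}
\int f(u-y)\frac{\ell_je^y}{q(y)}\{\varrho'F+\varrho F_y+F_\tau\}\,\rd y\le C\int_r^{2r}f(u-y)\,\rd y,
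\end{equation}
where $F$ and its derivatives are evaluated on the curve.

We have $f(v')\le Ce^{-|v'-v|}f(v)$ whenever $v$ lies between $0$ and $v'$. If $u\notin[r,2r]$, shift $y$ by $r/4$ towards $u$. This bounds the left side of \eqref{goal} by $Cr^2e^{-r/4}$ times the integral on the right, as required.

If $u\in[r,2r]$, the integral on the right is bounded below. On the left, replace $\ell_je^y/q$ by $1/P$ and the curve by $\tau=\tau_1+\Theta(y)$. The error is $O(r^2e^{-r/4})$. Taylor expansion about $(u,\tau_1+\Theta(u))$ then shows that the left side equals
\[
-B^{-1}(1-\cos\omega u)F+A_1(u)F_y+A_2(u)F_\tau+O(1),
\]
with $F$ and its derivatives evaluated at that point. A nonnegative function on $\mbR^2$ with $\|\nabla^2F\|\le1$ satisfies $\|\nabla F\|^2\le2F$ (Glaeser's inequality). Put $z=(1-\cos\omega u)F$. By \eqref{AA}, the last display is at most $-z/B+C\sqrt z+C$, which is bounded above. This proves \eqref{goal}. \qed

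\section{Preliminary results for lemmas in Appendix A}

\begin{lemma}\label{lem.tilt}
For $\Omega=1$ and for $\Omega=(1+U)^{-1}$,
\[
E_D[\Omega\Xi]\,E_D^*[\Xi]\le E_D[\Omega\,\Xi\,(1+V^{-1/4})],
\]
with a larger constant in $\Xi$ on the right.
\end{lemma}
\begin{proof}
Let $\tilde E[\,\cdot\,]=E_D[\Omega\,\cdot\,]/E_D[\Omega]$. Then $E_D^*[\,\cdot\,]=\tilde E[g\,\cdot\,]/\tilde E[g]$, where $g=V$ in the first case and $g=V\{V+s/(s+\|x\|^2)\}$ in the second. In both cases $\min(V,V^2)\le g\le V+V^2$. The inequalities of H\"older and Jensen give
\[
E_D^*[\Xi]\le(\tilde E[g\,\Xi^{24}])^{1/24}(\tilde E[g])^{-1/24}\le(\tilde E[g\,\Xi^{24}])^{1/24}(\tilde E[g^{-1/8}])^{1/3}.
\]
A product of three nonnegative numbers is at most the sum of their cubes. Hence
\[
\tilde E[\Xi]\,E_D^*[\Xi]\le\tilde E[\Xi^3+1+g\,\Xi^{24}+g^{-1/8}].
\]
Now use $g^{-1/8}\le1+V^{-1/4}$ and multiply by $E_D[\Omega]$.
\end{proof}

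\begin{lemma}\label{lem.q}
For $G_{\Pi_L}$, the function $M$ has the form \eqref{radial}, up to a constant factor. For large $y$, $q\asymp e^y\varpi(y)$, and $\bar v$ and $\bar v'$ are bounded. For large $r=2^j$ and $y\in[5r/4,7r/4]$,
\[
q(y)=\ell_je^yP(y)\{1+O(e^{-r/4})\}.
\]
\end{lemma}
\begin{proof}
For $a=0,1,2$, let
\[
\kappa_a(z)=\frac{z^{n+2a}e^{-z^2/2}}{2^{n/2}\Gamma(n/2)},\qquad q_a(y)=\int E\,\kappa_a(e^{-y/2}\|\mu+Z\|)\,\Pi_L(\rd\mu).
\]
In \eqref{delta}, substitute $\eta^{1/2}\|x\|$ for $\eta$ as the variable of integration and use spherical symmetry. This gives \eqref{radial} with $q=q_0$. We have $q_a'=-(n/2+a)q_a+q_{a+1}/2$. So $\bar v=q_1/q_0$, and $\bar v'$ is a polynomial in $q_1/q_0$ and $q_2/q_0$.

Since $|\kappa_a'(z)|\le Ce^{-z}$, for $y\ge0$ we have
\[
|E\kappa_a(e^{-y/2}\|\mu+Z\|)-\kappa_a(e^{-y/2}\|\mu\|)|\le Ce^{-y/2}\exp(-e^{-y/2}\|\mu\|).
\]
Also $\int\exp(-e^{-y/2}\|\mu\|)\,\rd\Pi_L=O(e^y\varpi(y))$. Hence $q_a=O(e^y\varpi(y))$. Since $e^v\kappa_0(e^{v/2})=nf(v)$, we also get
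\[
q(y)=e^y\Bigl\{L\sum_{i\ge0}\varpi(iL)f(iL-y)+O(e^{-y/2}\varpi(y))\Bigr\}.
\]
The term with $iL\in[y,y+L)$ gives the lower bound on $q$. For $y\in[5r/4,7r/4]$, we have $\varpi(iL)=\ell_j$ whenever $|iL-y|<r/4$. Since $f(v)\le Ce^{-3|v|/2}$ and $\ell$ is a gauge, the remaining terms contribute $O(\ell_je^{-r/4})$, both to this sum and to $\ell_jP(y)$.
\end{proof}

\end{document}
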